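# Oblique reflection in time-dependent domains with continuous boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniformly elliptic diffusions with Lipschitz diffusion coefficient, reflected along a smooth vector field at the boundary of a time-dependent domain. For a bounded domain the only geometric assumption is topological: the flow of the field carries the closure of the domain into the domain. The boundary may thus be the graph of an arbitrary continuous function of time and space, and the field may be tangential. We prove that a weak solution exists from every point, and that it is unique in law from every interior point and from every boundary point with an interior cusp of power type (Theorem 1.2). The law depends continuously on the domain (Theorem 1.3). We also show that uniqueness can fail from other boundary points, and that a strong solution need not exist even if the boundary is Hölder continuous with parabolic exponent arbitrarily close to one (Theorem 1.4). The proof rests on an energy estimate for the distribution function of the process in the direction of reflection.

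## 1. Introduction

In time-independent domains, uniqueness of reflected diffusions has been derived from regularity of the boundary. Stroock and Varadhan [23] treated smooth domains. Tanaka [25], Lions and Sznitman [17] and Saisho [21] used the Skorohod problem to reach convex domains and domains with an exterior sphere condition. For a $C^2$ field of oblique directions, Dupuis and Ishii [11] proved strong existence and uniqueness under a cone condition which makes the domain Lipschitz. Domains with corners and discontinuous directions were studied by Costantini [6], and by Dai and Williams [10] in the polyhedral case. Beyond Lipschitz domains, the known results use additional structure: symmetry of the process [15], conformal invariance in the plane [3], or an isolated cusp on an otherwise $C^1$ planar boundary [9].

In time-dependent domains, smooth boundaries were considered in [4, 7], intervals with rough endpoints in [5], and normal reflection in moving prox-regular sets in [16]. Nyström and Önskog [20] constructed weak solutions with oblique reflection when the time sections satisfy a uniform exterior sphere condition and move continuously. They did not obtain uniqueness. Lundström and Önskog [18] proved strong existence and uniqueness for a $C_b^{1,2}$ field, assuming that the sections are uniformly Lipschitz and that the distance to the domain is $W^{1,p}$ in time.

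It is natural to ask how much regularity of the domain is needed for the process to be determined. We show that, for a nondegenerate diffusion and a field as in [18], continuity of the boundary is enough, in space as well as in time. To our knowledge this is new even for time-independent Hölder domains.

Fix $d\ge1$ and $T>0$, and let $Q=[0,T]\times\mathbb R^d$. A *time-dependent domain* is a nonempty, relatively open set $D\subset Q$. Its closure $\overline D$ and boundary $\partial D$ are taken in $Q$. Let $b,\gamma:Q\to\mathbb R^d$ and $\sigma:Q\to\mathbb R^{d\times d}$.

**Definition 1.1.** A *weak solution* started at $(s,x)\in\overline D$ is a continuous adapted pair $(X,L)$, on a filtered probability space carrying a Wiener process $W$, such that almost surely, for $t\in[s,T]$,
$$X_t=x+\int_s^tb(u,X_u)\,du+\int_s^t\sigma(u,X_u)\,dW_u+\int_s^t\gamma(u,X_u)\,dL_u,\tag{1.1}$$
$$(t,X_t)\in\overline D,\qquad L\text{ is nondecreasing},\qquad L_s=0,\qquad\int_s^T1_D(u,X_u)\,dL_u=0.\tag{1.2}$$
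We put $(X_t,L_t)=(x,0)$ for $t\le s$. The solution is *strong* if it is adapted to the completed filtration of $W$.

### Directions of reflection

We assume that
$$\gamma,\ \partial_t\gamma,\ \nabla\gamma,\ \nabla^2\gamma\quad\text{are bounded and continuous on }Q.\tag{1.3}$$
For fixed $t$, let $r\mapsto\Phi_r^t$ be the flow of the vector field $\gamma(t,\cdot)$, and put $\Phi_r(t,x)=(t,\Phi^t_r(x))$.

### Interaction between the geometry and the directions of reflection

Our main assumption is
$$\Phi_r(\overline D)\subset D\qquad\text{for every }r>0.\tag{1.4}$$
To exclude explosion we also assume that
$$\operatorname{dist}(\Phi_{r_0}(\partial D),\partial D)>0\qquad\text{for some }r_0>0.\tag{1.5}$$
If $D$ is bounded, (1.5) follows from (1.4).

### Coefficients

With $a=\sigma\sigma^T$, we assume that
$$b,\sigma\text{ are bounded and measurable},\quad\sigma\text{ is Lipschitz in }x\text{ uniformly in }t,\quad a\text{ is uniformly elliptic}.\tag{1.6}$$

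### Hölder points

We call $p\in\overline D$ a *Hölder point* if, for some $c>0$ and $\alpha\in(0,1]$,
$$\operatorname{dist}(\Phi_r(p),Q\setminus D)\ge c\,r^{1/\alpha}\qquad\text{for }0<r\le1.\tag{1.7}$$
By (1.4), every point of $D$ is a Hölder point.

**Theorem 1.2.** *Assume (1.3)–(1.6). Then there is a weak solution started at any given point of $\overline D$, and every solution spends zero Lebesgue time on $\partial D$. If the starting point belongs to $D$, or more generally is a Hölder point, then the law of $(X,L)$ is unique.*

**Theorem 1.3.** *Assume (1.3)–(1.6), and let $b$ be continuous in $x$. Let $D^k$ be time-dependent domains which satisfy (1.4) for the same $\gamma$, and suppose that*
$$\Phi_{\delta_k}(D)\subset D^k\subset\Phi_{-\delta_k}(D),\qquad\delta_k\to0.\tag{1.8}$$
*Let $p_k\in\overline{D^k}$ converge to a Hölder point $p$ of $\overline D$. Then any solutions in $D^k$ started at $p_k$ converge in law, in the uniform topology, to the solution in $D$ started at $p$. If all points of $\partial D$ are Hölder points, then the laws of $X$ form a strong Markov family which depends continuously on the starting point.*

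The next theorem shows that neither the restriction on the starting point nor the words "in law" can be removed. In both parts $d=2$, $b=0$ and (1.3)–(1.6) hold, for a suitable $T$.

**Theorem 1.4.** (i) *There are a smooth $\sigma(x)$ and a bounded continuous $f$ such that, for $D=\{x_2>f(t,x_1)\}$ and $\gamma=(0,1)$, two solutions with different laws start at the origin at time $0$.*

(ii) *Let $0<\alpha<1$ and let $\sigma$ be the identity matrix. There are $g\in C^\infty([0,T])$ and a bounded $f$, with*
$$|f(t,z)-f(t',z')|\le C(|t-t'|^{1/2}+|z-z'|)^\alpha,$$
*such that the following holds for $\gamma=(g(t),1)$ and $D=\{x_2>f(t,x_1-g(t)x_2)\}$. The solution started at the origin at time $0$ is unique in law, but pathwise uniqueness fails and there is no strong solution.*

**Remark 1.5.** Conditions (1.4) and (1.5) hold for $D=\{x_d>f(t,x_1,\dots,x_{d-1})\}$ and $\gamma=e_d$, for any bounded continuous $f$. In this case (1.8) means uniform convergence of the graphs, so the process is the limit of the classical ones however the boundary is smoothed. Every bounded domain which is locally a continuous graph over a spatial hyperplane and time admits a smooth field satisfying (1.4). If the graphs are Hölder continuous, all points are Hölder points for this field. Condition (1.4) also allows fields which are tangent to a smooth boundary. See the Appendix for these facts, and [8] for an earlier uniqueness result with tangential reflection.

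**Remark 1.6.** Theorem 1.2 depends on the noise. Let $\sigma=0$, and near the origin let $b=(x_2,0)$, $\gamma=(0,1)$ and $D=\{x_2>|x_1|^{1/2}\}$. The origin is a Hölder point, and both $X_t=0$ and $X_t=(t^2/4,t/2)$ are solutions. The range of $\alpha$ in Theorem 1.4(ii) is also optimal: if $f$ is continuous and uniformly Lipschitz in $z$, Picard iteration in (6.1) below gives a unique strong solution.

**Remark 1.7.** We use a single smooth field. The multivalued cones of [6, 20], including cones that contain opposite directions, are not treated here.

Section 2 describes the method. Section 3 reduces the problem to vertical reflection above a graph, and Section 4 contains the energy estimates. Section 5 deduces uniqueness above a graph and proves a convergence theorem. Theorems 1.2–1.4 are proved in Section 6, and the Appendix gives examples of domains.

## 2. A brief outline of the proofs and of the contribution

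### Straightening the reflection

Local coordinates in which the reflection is vertical are a classical tool; see [1]. We obtain global ones by adding a variable. Let $Y$ be $L$ plus an independent Wiener process, and let $Z_t=\Phi^t_{-Y_t}(X_t)$. Then $(Z,Y)$ is a nondegenerate diffusion reflected vertically above a continuous graph. Its coefficients depend on the running maximum of a rough function of $Z$, so a Gronwall argument along paths is not available. (For coefficients depending on the running maximum of a one-dimensional diffusion itself, see [14].)

### An energy estimate for the distribution function

Let $M_t(z,y)\,dz=\mathbb P(Z_t\in dz,\,Y_t\le y)$. This function vanishes below the graph, and we show that
$$\partial_tM=\operatorname{div}\big(A\nabla M+I(E\nabla M)\big)-\nu.$$
Here $A$ is elliptic, $E$ is bounded, $I$ is integration in $y$, and $\nu\ge0$ is carried by the graph. The oblique problem thus becomes a Dirichlet problem, for which energy estimates require no regularity of the boundary. The nonlocal term has the same order as the principal one. However, it is of Volterra type in $y$, and an exponential weight makes it small.

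The passage from reflection to absorption through a distribution function is Siegmund's duality [22]. Its adjoint form, differentiating the equation along the field, is classical for the oblique derivative problem [12]. What is new here is that the resulting nonlocal equation is coercive above any continuous graph, and that every weak solution lies in its energy class.

### Starting from a point

A point mass has infinite energy. Nash's method [19] shows that the energy is finite at positive times. A Gaussian weight then shows that the normalized difference of two solutions grows from time $s$ by at most a factor $s^{-\epsilon}$, for any $\epsilon>0$. At a Hölder point this difference is bounded by a fixed positive power of $s$, so it vanishes.

### The counterexamples

In Theorem 1.4(i) the boundary reads the variance of the process through the law of the iterated logarithm, and feeds the answer back into the variance. Part (ii) uses the boundary to realize the mechanism of Tsirelson's example [26].

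## 3. Preliminaries

### 3.1. Notation

Let $n\ge2$ and $q=(n-1)/2$. Points of $\mathbb R^n$ are written $\xi=(z,y)$, with $y\in\mathbb R$. Repeated indices are summed. For functions, measures and distributions supported in a half-space $\{y\ge-c\}$, we put
$$If(z,y)=\int_{-\infty}^yf(z,y')\,dy'.$$
This is a convolution, so it commutes with derivatives and mollifiers. For $\lambda>0$ let
$$\|f\|^2=\int|f|^2e^{-2\lambda y}\,d\xi,$$
and call the corresponding space $L^2_\lambda$. Young's inequality on each vertical line gives
$$\|If\|\le\lambda^{-1}\|f\|.\tag{3.1}$$
This remains true if the weight is multiplied by a nonnegative function of $z$.

We fix a smooth probability density $\rho$, supported in the unit ball and positive at $0$, and put $\rho_\varepsilon=\varepsilon^{-n}\rho(\cdot/\varepsilon)$. A solution *up to* a stopping time $\tau$ satisfies the defining relations for $t\le\tau$.

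### 3.2. Geometry of time-dependent domains

For $p\in Q$ let $\varphi(p)=\inf\{y:\Phi_y(p)\in\overline D\}\in[-\infty,\infty]$.

**Lemma 3.1.** *Assume (1.3)–(1.5).*

(a) *The function $\varphi$ is continuous. Moreover, $\Phi_y(p)\in D$ if and only if $y>\varphi(p)$, and $\Phi_y(p)\in\partial D$ if and only if $y=\varphi(p)$.*

(b) *If $p_0$ satisfies (1.7), then $\varphi(p)\le C|p-p_0|^\alpha$ near $p_0$.*

(c) *There is $h\in C_b^{1,2}(Q)$ such that $\gamma\cdot\nabla h$ is Lipschitz and equals $1$ on $\partial D$.*

*Proof.* (a) The set $\{y:\Phi_y(p)\in\overline D\}$ is closed, and $\{y:\Phi_y(p)\in D\}$ is an open subset of it. By (1.4) both contain $(\varphi(p),\infty)$. This gives the two equivalences. It follows that $\{\varphi<y\}=\Phi_{-y}(D)$ is open and $\{\varphi\le y\}=\Phi_{-y}(\overline D)$ is closed.

(b) The maps $\Phi_r$, $0\le r\le1$, are uniformly Lipschitz. Hence (1.7) gives $\Phi_r(p)\in D$ whenever $|p-p_0|\le c'r^{1/\alpha}$.

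(c) By (1.5) there is a bounded smooth $f$, with bounded derivatives, equal to $1$ on $\partial D$ and to $0$ on $\Phi_{r_0}(\partial D)$. Put $h=-\int_0^{r_0}f\circ\Phi_r\,dr$. Then $\gamma\cdot\nabla h=f-f\circ\Phi_{r_0}$. ∎

### 3.3. Reflection above a graph

The *graph problem* has the following data:

- a bounded continuous function $\phi(t,z)$;
- a measurable symmetric matrix $A(t,\xi)$, Lipschitz in $\xi$, whose eigenvalues are at least $\kappa\in(0,1]$;
- a measurable vector $\beta(t,\xi)$, continuous in $\xi$.

We assume that $|A|$, $|\beta|$ and the Lipschitz constant of $A$ are at most $K$.

A solution on $[s,T]$, with an arbitrary initial law, is a continuous adapted pair $(\Xi,L)$, $\Xi=(Z,Y)$, such that
$$\Xi_t=\Xi_s+\int_s^t\beta(u,\Xi_u)\,du+N_t+L_te_n,\qquad Y_t\ge\phi(t,Z_t).$$
Here $N$ is a martingale with $N_s=0$ and bracket $2\int_s^tA(u,\Xi_u)\,du$. The process $L$ is nondecreasing, starts at $0$, and increases only when $Y_t=\phi(t,Z_t)$.

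Put $U=\Xi-Le_n=(Z,V)$. By Skorohod's lemma, the constraints on $Y$ and $L$ are equivalent to
$$L_t=\sup_{s\le u\le t}\big(\phi(u,Z_u)-V_u\big)^+.\tag{3.2}$$
In particular, $\mathbb EL_T<\infty$. Extend paths as constants to the left of $s$. Then (3.2) expresses $(\Xi,L)$ as a nonanticipating function of $U$, jointly continuous in $(s,U,\phi)$ for the uniform topologies.

**Lemma 3.2.** *Let $(\Xi,L)$ be a solution of the graph problem up to a stopping time $\tau$, started at a point. There are a solution $(\tilde\Xi,\tilde L)$ on $[s,T]$ and a random time $\tilde\tau$ such that $((\tilde\Xi,\tilde L)_{\cdot\wedge\tilde\tau},\tilde\tau)$ has the law of $((\Xi,L)_{\cdot\wedge\tau},\tau)$. In particular, taking $\tau=s$, a solution exists from every point on or above the graph.*

*Proof.* Adjoin an independent Wiener process $B$. Let $U^k=U$ on $[s,\tau]$, and for $t>\tau$ let
$$dU^k_t=\beta(t,\Xi^k_{(t-1/k)\vee s})\,dt+\sqrt{2A}\,(t,\Xi^k_{(t-1/k)\vee s})\,dB_t,$$
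where $\Xi^k$ is obtained from $U^k$ by (3.2). The coefficients are bounded, so $(U^k,\tau)$ is tight. Since (3.2) is continuous and the coefficients are continuous in $\xi$, every limit point solves the martingale problem. The law of $(U^k_{\cdot\wedge\tau},\tau)$ does not depend on $k$, and stopping is jointly continuous in the path and the time. ∎

### 3.4. Straightening the reflection

Assume (1.3)–(1.6), and let $b$ be continuous in $x$. Put $n=d+1$ and
$$\Theta(t,x,y)=(\Phi^t_{-y}(x),y).$$
For each $t$ this is a diffeomorphism of $\mathbb R^n$, with inverse $(z,y)\mapsto(\Phi^t_y(z),y)$. By (1.3), both maps are $C^1$ in $t$ and $C^2$ in the other variables, and these derivatives are bounded on each strip $|y|\le\ell$. Define
$$A=\tfrac12\,\nabla\Theta\begin{pmatrix}a&0\\0&1\end{pmatrix}\nabla\Theta^T,\qquad\beta=\big(\partial_t+\tfrac12a_{ij}\partial_{x_i}\partial_{x_j}+b_i\partial_{x_i}+\tfrac12\partial_y^2\big)\Theta,$$
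both regarded as functions of $t$ and $\xi=\Theta(t,x,y)$.

Let $\pi_\ell$ be the projection of $[-\infty,\infty]$ onto $[-\ell,\ell]$. Then
$$\phi_\ell=\pi_{\ell+1}\circ\varphi,\qquad A_\ell(t,z,y)=A(t,z,\pi_\ell y),\qquad\beta_\ell(t,z,y)=\beta(t,z,\pi_\ell y)$$
are data for a graph problem, which we call problem $\ell$. Let $\tau_\ell=\inf\{t\ge s:|Y_t|\ge\ell\}\wedge T$.

**Lemma 3.3.** *Let $(X,L)$ solve (1.1)–(1.2), and let $W^0$ be an independent Wiener process with $W^0_s=0$. Put $Y=L+W^0$ and $Z_t=\Phi^t_{-Y_t}(X_t)$. Then $(\Xi,L)$ solves problem $\ell$ from $(x,0)$ up to $\tau_\ell$.*

*Conversely, let $(\Xi,L)$ solve problem $\ell$ from $(x,0)$, and put $X_t=\Phi^t_{Y_t}(Z_t)$. Then, up to $\tau_\ell$, the pair $(X,L)$ solves (1.1)–(1.2) and $Y-L$ is a Wiener process.*

*Proof.* A flow preserves its own vector field, so $\nabla\Theta$ maps $(\gamma,1)$ to $e_n$. Now apply Itô's formula to $\Theta$ and to its inverse. In the converse, $W$ is obtained by integrating $\sigma^{-1}$ against the martingale part of $X$. The constraints correspond to each other by Lemma 3.1(a). ∎

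## 4. Estimates for solutions above a graph

Let $(\Xi,L)$ solve a graph problem on $[s,T]$. Let $m_t$ be the law of $\Xi_t$, and let $M_t=Im_t$. A priori $M_t$ is only a nonnegative measure. It is carried by $\{y\ge\phi(t,z)\}$, and it determines $m_t=\partial_yM_t$. Put
$$M^\varepsilon_t=M_t*\rho_\varepsilon,\qquad\nu^\varepsilon(dt,\xi)=\mathbb E[\rho_\varepsilon(\xi-\Xi_t)\,dL_t].$$
For each $\xi$, $\nu^\varepsilon(\cdot,\xi)$ is a finite nonnegative measure without atoms. Define a matrix field $E$ by
$$(Ev)_i=-(\partial_yA_{ij})v_j+(\partial_jA_{ij}-\beta_i)v_n.$$
Then $|E|\le(n+2)K$.

Throughout this section $\lambda\ge\lambda_0:=2(n+2)K/\kappa$, and constants may depend on $\lambda$ and on the data. We call a law $\mu$ on $\{y\ge-\sup|\phi|\}$ *regular* if $I\mu\in L^2_{\lambda_0}$. In that case $I\mu\in L^2_\lambda$ as well.

**Lemma 4.1.** *For every $t\in(s,T]$ the law $m_t$ is regular, and*
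$$\|M_t\|^2+\int_t^T\|\nabla M_u\|^2\,du\le C(t-s)^{-q}.\tag{4.1}$$
*If $m_s$ is regular, then $\sup_t\|M_t\|^2+\int_s^T\|\nabla M_u\|^2du<\infty$. Moreover, for every $\xi$,*
$$dM_t^\varepsilon(\xi)=\operatorname{div}(J_t*\rho_\varepsilon)(\xi)\,dt-\nu^\varepsilon(dt,\xi),\qquad J=A\nabla M+I(E\nabla M).\tag{4.2}$$

**Theorem 4.2.** *Let $M$ and $M'$ come from two solutions of the same graph problem, and put $S=M-M'$. Let $s<t_1\le t_2\le T$; if both initial laws are regular, $t_1=s$ is also allowed. Let $\omega\ge0$ be locally Lipschitz on $[t_1,t_2]\times\mathbb R^n$, with $\omega+|\partial_t\omega|+|\nabla\omega|\le Ce^{-2\lambda y}$. Then*
$$\frac12\int S_t^2\,\omega\,d\xi\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\Big(\tfrac12S^2\partial_t\omega-\big(A\nabla S+I(E\nabla S)\big)\cdot\nabla(S\omega)\Big)\,d\xi\,dt.\tag{4.3}$$
*In particular, $\|S_{t_2}\|\le C\|S_{t_1}\|$.*

*Proof of Lemma 4.1.* Take $s=0$ and $\varepsilon\le1$. The function $I\rho_\varepsilon$ is smooth, bounded together with its derivatives, and satisfies $\partial_yI\rho_\varepsilon=\rho_\varepsilon$. Itô's formula for $(I\rho_\varepsilon)(\xi-\Xi_t)$ gives
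$$dM_t^\varepsilon=\operatorname{div}J^\varepsilon_t\,dt-\nu^\varepsilon(dt,\cdot),\qquad J_i^\varepsilon=I\big((A_{ij}m)*\partial_j\rho_\varepsilon-(\beta_im)*\rho_\varepsilon\big).\tag{4.4}$$
For fixed $\varepsilon$, the functions $M^\varepsilon$ and $J^\varepsilon$ and their spatial derivatives are bounded, and are integrable against $e^{-2\lambda y}$, uniformly in $t$. This justifies the integrations by parts below.

Let $\tilde\rho=\rho+|\xi||\nabla\rho|$, rescaled in the same way as $\rho$. As $A$ is Lipschitz and $m\ge0$, the expression to which $I$ is applied in (4.4) differs from $A_{ij}\partial_j(m*\rho_\varepsilon)$ by at most $C\,m*\tilde\rho_\varepsilon$. Since $m*\rho_\varepsilon=\partial_yM^\varepsilon$, an integration by parts in $y$ gives
$$J^\varepsilon=A\nabla M^\varepsilon-I\big((\partial_yA)\nabla M^\varepsilon\big)+G^\varepsilon,\qquad|G^\varepsilon|\le C\,M*\tilde\rho_\varepsilon.$$
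The function $\tilde\rho$ is dominated by a finite linear combination of translates of $\rho$. As $M\ge0$, it follows that $\|G^\varepsilon\|\le C\|M^\varepsilon\|$, uniformly in $\varepsilon$.

Multiply (4.4) by $M^\varepsilon e^{-2\lambda y}$ and integrate. The term with $\nu^\varepsilon$ is nonpositive. By (3.1), $\|I((\partial_yA)\nabla M^\varepsilon)\|\le\frac\kappa2\|\nabla M^\varepsilon\|$. Young's inequality therefore gives
$$d\|M^\varepsilon_t\|^2\le\Big(C\|M^\varepsilon_t\|^2-\frac\kappa2\|\nabla M_t^\varepsilon\|^2\Big)dt.\tag{4.5}$$

For each $y$ we have $\int M^\varepsilon_t(z,y)\,dz\le1$, and $M^\varepsilon_t$ vanishes for $y<-\sup|\phi|-1$. Split the Fourier transform in $z$ at frequency $1/r$ and integrate in $y$. This gives the Nash inequality
$$\|M_t^\varepsilon\|^2\le r^2\|\nabla M_t^\varepsilon\|^2+Cr^{-2q},\qquad r>0.$$
Insert it in (4.5) with $r^2=\kappa t/(2q+2)$. We obtain
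$$d\big(t^{q+1}e^{-Ct}\|M^\varepsilon_t\|^2\big)\le C\,dt,$$
so that $\|M_t^\varepsilon\|^2\le Ct^{-q}$. Integrating (4.5) over $[t,T]$ and letting $\varepsilon\to0$ proves (4.1). If $m_0$ is regular, then $\|M_0^\varepsilon\|\le C\|M_0\|$, and we can use (4.5) from time $0$.

Finally, for smooth $f$ supported in a half-space,
$$\partial_jI(A_{ij}\partial_yf)-I(\beta_i\partial_yf)=\big(A\nabla f+I(E\nabla f)\big)_i.$$
By mollification, this identity holds in distributions whenever $f,\nabla f\in L^2_\lambda$. It thus applies to $f=M_t$ for almost every $t$, and (4.4) becomes (4.2). ∎

*Proof of Theorem 4.2.* By Lemma 4.1, a cutoff and dominated convergence, we may assume that $\omega$ has compact support. For $\delta>0$ let $T_\delta f(\xi)=f(\xi-\delta e_n)$, and put
$$P=T_\delta M^\varepsilon-M'^\varepsilon.$$
For each $\xi$, the function $t\mapsto P_t(\xi)$ is continuous and of bounded variation. By (4.2),
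$$\tfrac12\,d(P^+)^2=P^+\operatorname{div}\big((T_\delta J-J')*\rho_\varepsilon\big)\,dt-P^+\,T_\delta\nu^\varepsilon(dt,\cdot)+P^+\nu'^\varepsilon(dt,\cdot).$$
The second term on the right is nonpositive.

We claim that the third term vanishes for $\xi$ in a given compact set, once $\varepsilon$ is small in terms of $\delta$. The measure $\nu'^\varepsilon(\cdot,\xi)$ is carried by those $t$ for which $\xi$ is within distance $\varepsilon$ of the graph of $\phi(t,\cdot)$. Since $\phi$ is uniformly continuous on compact sets, the ball of radius $\varepsilon$ about $\xi-\delta e_n$ lies strictly below the graph at such times. Hence $T_\delta M^\varepsilon_t(\xi)=0$. As $M'^\varepsilon\ge0$, we get $P_t^+(\xi)=0$, which proves the claim.

Multiply by $\omega$ and integrate by parts. Let $\varepsilon\to0$, and then $\delta\to0$. By Lemma 4.1, $P\to S$ in $L^2(t_1,t_2;H^1_{\rm loc})$, and also in $L^2_{\rm loc}$ at the times $t_1$ and $t_2$. The fluxes converge in $L^2_{\rm loc}$. The positive part is continuous on $H^1_{\rm loc}$, so
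$$\frac12\int(S^+)^2\omega\,d\xi\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\Big(\tfrac12(S^+)^2\partial_t\omega-(J-J')\cdot\nabla(S^+\omega)\Big)\,d\xi\,dt.$$
Interchanging the two solutions and adding the two inequalities gives (4.3).

Now take $\omega=e^{-2\lambda y}$. By (3.1) and the choice of $\lambda_0$, the inner integral in (4.3) is at most
$$-\frac\kappa2\|\nabla S\|^2+C\|\nabla S\|\|S\|\le C\|S\|^2.$$
Gronwall's lemma completes the proof. ∎

## 5. Uniqueness and convergence

### 5.1. Uniqueness above a graph

**Lemma 5.1.** (a) *Every solution of a graph problem spends zero time on the graph, and the law of $\Xi$ determines the law of $(\Xi,L)$.*

(b) *Two solutions with the same regular initial law have the same law.*

**Theorem 5.2.** *Let $\xi_0=(z_0,y_0)$. Suppose that, for some $\alpha\in(0,1]$ and all $(t,z)$ near $(s,z_0)$,*
$$\phi(t,z)\le y_0+C(|t-s|+|z-z_0|)^\alpha.\tag{5.1}$$
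*Then all solutions of the graph problem started at $\xi_0$ at time $s$ have the same law.*

*Proof of Lemma 5.1.* (a) By (4.1), $m_t=\partial_yM_t$ is absolutely continuous for almost every $t$. The graph of $\phi(t,\cdot)$ is a null set, so the first assertion follows. Consequently
$$N_t=\int_s^t1_{\{Y_u>\phi(u,Z_u)\}}\big(d\Xi_u-\beta(u,\Xi_u)\,du\big).$$
Approximating the indicator by continuous functions, and the integral by Riemann sums, we see that the law of $\Xi$ determines that of $(\Xi,N)$. It therefore determines that of $(\Xi,L)$.

(b) The one-dimensional distributions agree by Theorem 4.2. We extend this by the usual induction [13, Theorem 4.4.2]. Suppose that the distributions of $(\Xi_{t_1},\dots,\Xi_{t_k})$ agree, where $t_1<\dots<t_k$. Reweight both probability measures by the same bounded positive function of these variables, and normalize. After time $t_k$ we obtain two solutions with the same initial law. This law is dominated by a multiple of $m_{t_k}$, so it is regular. By Theorem 4.2, the reweighted distributions at any later time agree. ∎

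*Proof of Theorem 5.2.* Take $s=0$ and $\xi_0=0$. As $\phi$ is bounded, (5.1) holds globally with a larger constant. By (3.2), every solution then satisfies
$$\mathbb E|\Xi_t|^2\le Ct^\alpha.\tag{5.2}$$
Put $A_0(t)=A(t,0)$ and $\delta=\alpha/(n+2)$. In Steps 1–3 we assume that
$$|A(t,\xi)-A_0(t)|\le\eta\qquad\text{for all }(t,\xi),\tag{5.3}$$
where $\eta\le\kappa/12$ will be chosen in terms of $n$, $\kappa$ and $\alpha$. Given $\eta$, we take $\lambda=(n+2)K/\eta$. Let $S=M-M'$ correspond to two solutions.

*Step 1: growth in a Gaussian norm.* Let $\hat A_0$ be the block of $A_0$ which corresponds to the variables $z$. For $\theta\in(0,1]$, let $G(t,\cdot)$ be the centered Gaussian density on $\mathbb R^{n-1}$ with covariance $2\theta\,\mathrm{Id}+2\int_0^t\hat A_0(u)\,du$. Put
$$H=1+G,\qquad g=\nabla\log H,\qquad w=S/H,$$
$$[f]^2=\int|f|^2He^{-2\lambda y}\,d\xi,\qquad\mathcal E(t)=[w_t]^2.$$
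The function $H$ does not depend on $y$, and $\partial_tH=\operatorname{div}(A_0\nabla H)$.

The function $v\mapsto\log(1+e^v)$ is convex, with derivative in $(0,1)$. Hence $\Delta\log H\ge-C_0/(t+\theta)$, with $C_0=C_0(n,\kappa)$. Integrating by parts in $z$,
$$[wg]^2=\int w^2\,\nabla H\cdot g\;e^{-2\lambda y}\,d\xi\le2[\nabla w][wg]+\frac{C_0}{t+\theta}[w]^2.$$
It follows that
$$[wg]\le2[\nabla w]+\Big(\frac{2C_0}{t+\theta}\Big)^{1/2}[w].\tag{5.4}$$

We apply (4.3) with $\omega=e^{-2\lambda y}/H$. We have
$$\nabla S=H(\nabla w+wg),\qquad\nabla(S\omega)=(\nabla w-2\lambda we_n)e^{-2\lambda y},\qquad S^2\partial_t\omega=-w^2\partial_tH\,e^{-2\lambda y}.$$
Write the flux as $A_0\nabla S+R$. By (5.3) and (3.1), $[R/H]\le2\eta[\nabla w+wg]$. Moreover, an integration by parts gives
$$-\int\Big(w\,A_0\nabla H\cdot\nabla w+\tfrac12w^2\partial_tH\Big)e^{-2\lambda y}\,d\xi=-\lambda\int w^2\,e_n\cdot A_0\nabla H\;e^{-2\lambda y}\,d\xi.$$
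Thus the inner integral in (4.3) is at most
$$-\kappa[\nabla w]^2+3K\lambda[w]\big([\nabla w]+[wg]\big)+2\eta\big([\nabla w]+[wg]\big)\big([\nabla w]+2\lambda[w]\big).$$
By (5.4), the bound $6\eta\le\kappa/2$ and Young's inequality, this is at most
$$\frac12\Big(\frac{C_1\eta^2}{t+\theta}+\frac{C}{\sqrt{t+\theta}}\Big)\mathcal E(t).$$
Here $C_1$ depends only on $n$ and $\kappa$, while $C$ may depend on $\lambda$ but not on $\theta$. Gronwall's lemma gives
$$\mathcal E(t)\le C\,\theta^{-C_1\eta^2}\,\mathcal E(u),\qquad0<u\le t\le T.\tag{5.5}$$

*Step 2: the difference at small times.* By (4.1), there is a sequence of times $u\to0$ along which $\|\nabla S_u\|^2\le Cu^{-q-1}$. Fix such a $u$. Let $S^{(r)}$ be the mollification of $S_u$ at scale $r$ in the variables $z$ only. Then
$$\|S_u-S^{(r)}\|^2\le Cr^2u^{-q-1},\qquad|S^{(r)}|\le Cr^{-2q}.\tag{5.6}$$

For either solution, write $N=\int\sqrt{2A}\,dB$ with $B$ a Wiener process. Let $Z^0$ be the $z$-component of $\int\sqrt{2A_0}\,dB$. The law of $Z^0_u$ is the same for both solutions, and (5.2) gives
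$$\mathbb E|Z_u-Z^0_u|\le Cu^{(1+\alpha)/2},\qquad\mathbb E|Y_u|\le Cu^{\alpha/2}.$$
Compare both mollified distribution functions with that of $(Z^0_u,0)$. This gives
$$\int|S^{(r)}|e^{-2\lambda y}\,d\xi\le C\big(r^{-1}u^{(1+\alpha)/2}+u^{\alpha/2}\big).$$
Choose $r=u^{(1+\delta)/2}$. Since $2q+1=n$ and $\alpha=(n+2)\delta$, the last estimate and (5.6) yield
$$\|S_u\|^2\le Cu^{\delta-q}.\tag{5.7}$$

Now let $\theta=u^{1-\delta/(2q)}$, so that $u\le\theta\le1$. For $|z|\le\sqrt\theta$ we have $H(u,z)\ge c\,\theta^{-q}$. By (5.7), this region contributes at most $Cu^{\delta/2}$ to $\mathcal E(u)$.

For $|z|>\sqrt\theta$ we use $H\ge1$ and (5.6) with $r=u^{q+1}$. For small $u$, this region contributes at most
$$Cu^{q+1}+Cr^{-2q}\Big(\mathbb P(|Z_u|>\sqrt\theta/2)+\mathbb P'(|Z'_u|>\sqrt\theta/2)\Big).$$
By the exponential martingale inequality, both probabilities are at most $Ce^{-c\theta/u}$, which is smaller than any power of $u$. Hence $\mathcal E(u)\le Cu^{\delta/2}$.

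*Step 3: uniqueness under (5.3).* Choose $\eta$ so that $C_1\eta^2<\delta/2$. For fixed $t>0$, the function $H(t,\cdot)$ is bounded uniformly in $\theta$. By (5.5) and Step 2,
$$\|S_t\|^2\le C(t)\,u^{\delta/2-C_1\eta^2}\longrightarrow0$$
as $u\to0$ along our sequence. Thus $m_t=m_t'$ for every $t>0$, and these laws are regular. By Lemma 5.1(b), the two processes have the same law on every interval $[t,T]$. By continuity of the paths, they have the same law on $[0,T]$.

*Step 4: removal of (5.3).* Let $\pi$ be the projection onto the closed ball of radius $\eta/K$ about $0$. Let $\tau$ be the exit time of $\Xi$ from the open ball. The matrix $A(t,\pi\xi)$ satisfies (5.3), with the same $\kappa$ and $K$. By Lemma 3.2 and Step 3, any two solutions of the original problem have the same law up to $\tau$.

Fix $u>0$. Reweight both measures by the same bounded nonnegative functional of $\Xi|_{[0,u]}$ which vanishes outside $\{\tau>u\}$. The resulting distributions at time $u$ coincide and, after normalization, are regular. By Lemma 5.1(b), the distributions after time $u$ coincide too. Hence the two laws of $\Xi$ agree on $\{\tau>u\}$. Let $u\to0$ and use Lemma 5.1(a). ∎

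### 5.2. Convergence of sequences of solutions

**Theorem 5.3.** *Let the coefficients, $D$ and $D^k$ be as in Theorem 1.3, and let $p_k\in\overline{D^k}$ converge to an arbitrary point $p\in\overline D$. Let $(X^k,L^k)$ be a solution in $D^k$, started at $p_k$, up to a stopping time $\tau^k$, and constant afterwards. If $\mathbb P(\tau^k<T)\to0$, then the sequence is tight, and every limit point is a solution in $D$ started at $p$.*

*Proof.* Define $\varphi^k$ for $D^k$ as in Section 3.2. By (1.8), $\varphi-\delta_k\le\varphi^k\le\varphi+\delta_k$. In particular, every point of $\partial D^k$ is within distance $C\delta_k$ of $\partial D$. Thus $\gamma\cdot\nabla h\ge\frac12$ on $\partial D^k$ for large $k$, with $h$ as in Lemma 3.1(c). Introduce $Y^k$ as in Lemma 3.3. Itô's formula for $h(t,X^k_t)$ gives
$$\mathbb EL^k_{\tau^k}\le C,\qquad\text{and hence}\qquad\mathbb P\Big(\sup_{t\le\tau^k}|Y_t^k|\ge\ell\Big)\le C/\ell.\tag{5.8}$$

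For fixed $\ell$, the processes $U^k$ stopped at $\tau^k\wedge\tau_\ell$ have bounded drift and diffusion coefficients, so they are tight. Outside an event of probability at most $C/\ell+o(1)$, the pair $(\Xi^k,L^k)$ is obtained from this stopped process by (3.2), with the graph $\pi_{\ell+1}\circ\varphi^k$. These graphs converge uniformly. Since $\ell$ is arbitrary, $(\Xi^k,L^k)$ is tight, and so is $(X^k,L^k)$.

By Skorohod's representation, assume that a subsequence converges uniformly, almost surely, to $(X,L)$. Then $\int\gamma(t,X^k)\,dL^k\to\int\gamma(t,X)\,dL$. It follows that
$$X-x-\int b\,dt-\int\gamma\,dL$$
is a martingale with bracket $\int a\,dt$, which gives (1.1). Furthermore, $\varphi(t,X^k_t)\le\delta_k$ up to $\tau^k$, and $L^k$ increases only when $\varphi(t,X^k_t)\ge-\delta_k$. As $\varphi$ is continuous, in the limit $\varphi(t,X_t)\le0$, and $L$ increases only when $\varphi(t,X_t)=0$. This is (1.2). ∎

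## 6. Proofs of Theorems 1.2, 1.3 and 1.4

*Proof of Theorem 1.2.* The process $W$ is recovered from $(X,L)$ through (1.1), and $\sigma^{-1}b$ is bounded. By Girsanov's theorem we may therefore assume that $b=0$.

Lemma 3.2 gives a solution of problem $\ell$ from $(x,0)$, and Lemma 3.3 turns it into a solution of (1.1)–(1.2) up to $\tau_\ell$. The argument for (5.8) shows that $\mathbb P(\tau_\ell<T)\le C/\ell$. Theorem 5.3, with $D^k=D$, now gives a solution on $[s,T]$.

Next consider any solution. By Lemmas 3.3 and 3.2, the associated pair $(\Xi,L)$ agrees in law, up to $\tau_\ell$, with a solution of problem $\ell$. Almost surely $\tau_\ell=T$ for all large $\ell$. Lemma 5.1(a) thus shows that no time is spent on $\partial D$. If $(s,x)$ is a Hölder point, Lemma 3.1(b) gives (5.1) at $\xi_0=(x,0)$. By Theorem 5.2, the law of $(\Xi,L)$ up to $\tau_\ell$ is unique for each $\ell$. Since $X_t=\Phi^t_{Y_t}(Z_t)$, the law of $(X,L)$ is unique. ∎

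*Proof of Theorem 1.3.* The convergence follows from Theorems 5.3 and 1.2. Taking $D^k=D$ gives continuity in the starting point. The regular conditional laws of a solution after a stopping time are almost surely again laws of solutions. Hence uniqueness from every point implies the strong Markov property, as in [24, Theorem 6.2.2]. ∎

*Proof of Theorem 1.4(i).* Write $X=(Z,Y)$. Let $v$ be smooth and nondecreasing, with bounded derivative, such that $\frac12\le v\le2$ and $v(y)=1+y$ on $[0,\frac12]$. We consider the graph problem
$$dZ=\sqrt{v(Y)}\,dW_1,\qquad dY=dW_2+dL,\qquad Y\ge f(t,Z).$$
Let $\psi(t)=(2t\log\log(1/t))^{1/2}$, which is increasing for small $t$. Let $(Z^0,Y^0)$ be a solution from the origin for $f=0$. Since $\langle Z^0\rangle_t/t\to1$, the law of the iterated logarithm gives $\limsup_{t\to0}Z^0_t/\psi(t)=1$.

For $j\ge1$ put $y_j=2^{-j}$ and $k_j=1+y_{j+1}/2$, and choose $1<c_j<c_j'<\sqrt{k_j}$. Let $B$ be a Wiener process. Choose small numbers $t_1>s_1>t_2>s_2>\cdots$ successively, so that $t_{j+1}\le y_{j+1}s_j/8$ and each of the following events has probability at least $1-2^{-j-4}$:

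- (a) $Z^0_t<c_j\psi(t)$ for all $0<t\le2t_j$;
- (b) the oscillation of $B$ on $[0,t_j]$ is at most $y_{j+1}/4$;
- (c) $B_u\ge c'_j\psi(u/k_j)$ for some $u\in[2s_j,t_j]$.

Conditions (a) and (b) are met by taking $t_j$ small. Condition (c) is then met by taking $s_j$ small, because $c_j'\psi(u/k_j)/\psi(u)\to c_j'/\sqrt{k_j}<1$.

Let $f_j$ be continuous, with $0\le f_j\le y_j$. We require that it equals $y_j$ on $\{s_j\le t\le t_j,\ z\ge c_j'\psi(t)\}$ and vanishes outside $\{0<t\le2t_j,\ z\ge c_j\psi(t)\}$. Put $f=\sup_jf_j$ and $T=t_1$. The function $f$ is continuous, since $y_j\to0$.

*First solution.* The process $(Z^0,Y^0)$ is a solution for $f$ up to $\tau=\inf\{t:f(t,Z_t^0)>0\}\wedge T$. By (a), $\mathbb P(\tau=T)\ge15/16$. Extend the process by Lemma 3.2. By (b), the resulting solution satisfies $\mathbb P(Y_T\le1/16)>1/2$.

*Second solution.* Take a solution started at $(0,y_i)$ at time $0$, where $i\ge2$. Write $Z_t=B'_{\langle Z\rangle_t}$, with $B'$ a Wiener process. With probability at least $7/8$, (b) holds for $W_2$ and (c) holds for $B'$, for all $j$. On this event we claim that, for each $j\le i$, the process $Y$ reaches the level $y_j$ by time $t_j$.

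This is clear for $j=i$. Suppose that it holds for $j+1$. By (b), $Y\ge3y_{j+1}/4$ on $[t_{j+1},t_j]$. Since $1\le v(Y)\le2$ and $t_{j+1}\le y_{j+1}s_j/8$, we get
$$k_jt\le\langle Z\rangle_t\le2t\qquad\text{for }s_j\le t\le t_j.$$
Take $u$ as in (c), and take $t$ with $\langle Z\rangle_t=u$. Then $t\in[u/2,u]\subset[s_j,t_j]$, and so $t\le u/k_j$. Hence $Z_t=B'_u\ge c_j'\psi(t)$, and $Y_t\ge f(t,Z_t)\ge y_j$. This proves the claim.

By the claim for $j=1$ and (b), $\mathbb P(Y_T\ge1/4)\ge7/8$. Let $i\to\infty$. Theorem 5.3 yields a solution from the origin with $\mathbb P(Y_T\ge1/4)\ge7/8$. Its law differs from that of the first solution. ∎

*Proof of Theorem 1.4(ii).* Put $t_k=2^{-k}$, $a_k=2^{-k^2}$ and $\varepsilon_k=2^{-k^3}$. Let $\chi\ge0$ be smooth and supported in $(1,\frac32)$, with integral $1$. Define
$$c(t)=\sum_{k\ge1}a_kt_k^{-1}\chi(t/t_k),\qquad g(t)=-\int_0^tc(u)\,du.$$
These functions are smooth on $[0,1]$. In the variables $Z=X_1-gX_2$ and $Y=X_2$, the equation reads
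$$dZ=dB+c(t)Y\,dt,\qquad dY=dW_2+dL,\qquad Y\ge f(t,Z),\tag{6.1}$$
where $B=W_1-\int g\,dW_2$.

*Step 1: the boundary.* Choose $\alpha'\in(\alpha,1)$ and $\mu<\frac12$ with $\mu\alpha'>\alpha/2$. Let $C_2\ge1$ be the absolute constant in (6.4) below, and put
$$\Lambda_k=(2C_2)^4\frac{\varepsilon_k}{\varepsilon_{k+1}},\qquad r_k=\frac{\Lambda_k\varepsilon_k}{a_k},\qquad y_k=\frac12\Big(\frac{t_k}8\Big)^{\alpha/2},$$
$$f_k(t,z)=y_k+r_k\cos(z/\varepsilon_k)-|t-t_k|^{\alpha/2}.$$
Since $r_k=2^{-k^3+O(k^2)}$, we have $r_k=o(y_k)$, and $r_k\le\varepsilon_k^{\alpha'}$ for large $k$. For a large $k_0$, let $T=t_{k_0}$ and $f=\sup_{k>k_0}f_k^+$. Then $f_k>0$ only if $|t-t_k|<t_k/8$, and
$$|f_k(t,z)-f_k(t',z')|\le|t-t'|^{\alpha/2}+2|z-z'|^{\alpha'}.$$
Hence $0\le f\le1$, $f$ has the stated regularity, and every boundary point is a Hölder point. Uniqueness in law follows from Theorem 1.2.

*Step 2: reduction to a recursion.* Let $\mathcal G$ be the event that $B$ and $W_2$ are $\mu$-Hölder on $[0,T]$ with constant $1$. For large $k_0$, $\mathbb P(\mathcal G)\ge3/4$.

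Fix $i>k_0+1$. On $[t_i,T]$ the function $f$ is Lipschitz in $z$. By (3.2) and Picard iteration, (6.1) has a strong solution started at time $t_i$ at any point of the graph. On $\mathcal G$ such a solution satisfies $0\le Y\le2$ and $|Z_t-Z_u|\le2|t-u|^\mu$, if $k_0$ is large. We claim that on $\mathcal G$, for $k_0<k\le i$,
$$f(u,Z_u)+|u-t_k|^\mu\le f(t_k,Z_{t_k})\qquad\text{for }t_i\le u\le\tfrac32t_k.\tag{6.2}$$
Only the $f_j$ with $j\ge k$ can be positive at such times. For $f_k$, the inequality follows from
$$4\delta^{\mu\alpha'}+\delta^\mu\le\delta^{\alpha/2},\qquad0\le\delta\le T.$$
For the other $f_j$, and for the value $0$, it follows from
$$\sup_{j>k}(y_j+r_j)+t_k^\mu\le y_k-r_k.$$
Both inequalities hold when $k_0$ is large, which proves (6.2).

By (3.2) and (6.2), on $\mathcal G$ we have
$$Y_u=f(t_k,Z_{t_k})+W_2(u)-W_2(t_k)\qquad\text{for }t_k\le u\le\tfrac32t_k.$$
The function $c$ vanishes on the rest of $[t_k,t_{k-1}]$. Therefore, on $\mathcal G$, the variables $z_k=Z_{t_k}$ satisfy
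$$z_{k-1}=z_k+a_ky_k+\Lambda_k\varepsilon_k\cos(z_k/\varepsilon_k)+\zeta_k,\tag{6.3}$$
where
$$\zeta_k=B_{t_{k-1}}-B_{t_k}+\int_{t_k}^{t_{k-1}}c(u)\big(W_2(u)-W_2(t_k)\big)\,du.$$
The $\zeta_k$ are independent Gaussian variables, and $\zeta_k$ has variance at least $t_k$.

*Step 3: two trajectories separate.* Define $z_k$ and $z'_k$ on the whole probability space by (6.3), starting from $z_i=\varepsilon_i$ and $z'_i=-\varepsilon_i$. Let $\Delta_k=z_k-z_k'$. Then $\Delta_{i-1}=2\varepsilon_i$, and
$$\Delta_{k-1}=\Delta_k-2\Lambda_k\varepsilon_k\sin\Big(\frac{\Delta_k}{2\varepsilon_k}\Big)\sin\theta_k,\qquad\theta_k=\frac{z_k+z'_k}{2\varepsilon_k}.$$
For $k<i$, condition on $\zeta_{k+2},\dots,\zeta_i$. Then $\Delta_k$ is fixed, and $\theta_k$ is Gaussian with variance at least $1$. Its density modulo $2\pi$ is thus bounded by an absolute constant.

The integral $\int_0^{2\pi}|u+\sin\theta|^{-1/4}\,d\theta$ is bounded uniformly in $u\in\mathbb R$. It follows that, conditionally,
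$$\mathbb E|u+v\sin\theta_k|^{-1/4}\le C\max(|u|,|v|)^{-1/4}\qquad\text{for all }u,v\in\mathbb R.$$
If $|\Delta_k|\le\varepsilon_k$, the coefficient of $\sin\theta_k$ above has modulus at least $\Lambda_k|\Delta_k|/2$. Treating the case $|\Delta_k|>\varepsilon_k$ separately, we obtain
$$\mathbb E|\Delta_{k-1}|^{-1/4}\le C_2\Big(\Lambda_k^{-1/4}\,\mathbb E|\Delta_k|^{-1/4}+\varepsilon_k^{-1/4}\Big),\tag{6.4}$$
with an absolute constant $C_2$. By the choice of $\Lambda_k$ and downward induction,
$$\mathbb E|\Delta_k|^{-1/4}\le2C_2\,\varepsilon_{k+1}^{-1/4}\qquad\text{for }k_0\le k<i.$$
Hence $\mathbb P(|\Delta_{k_0}|<\delta_0)\le1/4$ for some $\delta_0>0$ which does not depend on $i$.

*Step 4: conclusion.* Consider the two solutions started at time $t_i$ on the graph, with $Z_{t_i}=\pm\varepsilon_i$, and driven by the same $W$. By Steps 2 and 3,
$$\mathbb P(|Z_T-Z'_T|\ge\delta_0)\ge\tfrac12.$$
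By Theorem 5.3, these solutions and $W$ are jointly tight as $i\to\infty$. Equation (1.1) passes to the limit, and so does the independence of the increments of $W$ from the joint past. We obtain two solutions from the origin, driven by the same Wiener process, which differ with probability at least $1/2$.

Finally, $W=X-\int\gamma\,dL$, so the joint law of $(X,W)$ is unique. If one solution were a measurable function of $W$, every solution would be that same function of its own driving process. The two solutions just constructed would then coincide. Hence there is no strong solution. ∎

## Appendix: Geometry of time-dependent domains

For time-independent domains, the construction in the next lemma is that of Ball and Zarnescu [2, Sections 2 and 4].

**Lemma A.1.** *Let $D$ be bounded. Suppose that each point of $\partial D$ has a neighborhood $O$ in which*
$$D=\{x\cdot e>f(t,x-(x\cdot e)e)\},$$
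*for some unit vector $e\in\mathbb R^d$ and some continuous $f$. Then there is a smooth $\gamma$ satisfying (1.3)–(1.5). If the functions $f$ are Hölder continuous, all points of $\overline D$ are Hölder points.*

*Proof.* Cover $\partial D$ by finitely many such neighborhoods $O_1,\dots,O_k$, with directions $e_1,\dots,e_k$. Choose smooth $\chi_i\ge0$, compactly supported in $O_i$, whose sum is $1$ near $\partial D$. Put $\gamma=\sum\chi_ie_i$.

For $p\in\partial D$ and small $r>0$,
$$\Phi_r(p)=p+\sum_ir_i\,(0,e_i),\qquad r_i\ge0,\qquad\sum_ir_i=r,$$
and $r_i=0$ unless $p\in\operatorname{supp}\chi_i$. Near $p$, each nonzero step in this sum takes points of $\overline D$ into $D$. Hence $\Phi_r(p)\in D$ for small $r>0$, and $\overline D$ is forward invariant. The flow maps are open and $D$ is the interior of $\overline D$, so $D$ is forward invariant as well. This proves (1.4), and (1.5) follows by compactness.

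If the graphs are $\alpha$-Hölder, take the largest step last. It has length at least $r/k$, so it ends at distance at least $cr^{1/\alpha}$ from $Q\setminus D$. This gives (1.7) for small $r$, and (1.4) extends it to $r\le1$. ∎

**Remark A.2.** Let $D=[0,T]\times\Omega$, where $\Omega$ is bounded and smooth, with inward normal $\mathbf n$. Let $\gamma=\gamma(x)$ satisfy (1.3) and $\gamma\cdot\mathbf n\ge0$ on $\partial\Omega$. Then $\overline\Omega$ and $\Omega$ are forward invariant. Thus (1.4) holds exactly when no orbit stays in $\partial\Omega$ for a positive length of time, and the set where $\gamma$ is tangential is otherwise unrestricted. If $\partial\Omega$ and $\gamma$ are also real analytic, every orbit has finite order of contact with $\partial\Omega$, and all points are Hölder points.
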